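\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{C}\mathbb{P}^1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
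\newcommand{\Per}{\mathsf{Per}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Periods of meromorphic differentials on a prescribed Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chenakkod, Faraco and Gupta determined which characters of the homology of a surface of genus $g$ with $n$ punctures are the periods of a meromorphic differential with given orders of zeros and poles, for \emph{some} complex structure. We show that the complex structure can be prescribed too. A non-trivial character that does not vanish around the simple poles is realized on a general punctured Riemann surface if and only if the stratum has at least $3g-2+n$ zeros. It is realized on \emph{every} punctured Riemann surface as soon as there are $6g-4+2n$ zeros, whatever their orders. For every stratum and every realizable character, we compute the dimension of the set of complex structures that realize it. This is the expected dimension, apart from one family of exceptions in genus zero.
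\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $S_{g,n}$ is an oriented surface of genus $g$ with $n\ge1$ punctures, where $2g-2+n>0$. Its Teichm\"uller space $\cT$ has dimension
\[
M=3g-3+n .
\]
We view a point of $\cT$ as a marked compact Riemann surface $X$ with distinct points $x_1,\dots,x_n$. Put $\Gamma=H_1(S_{g,n};\Z)$, and let $\gamma_j\in\Gamma$ be a loop around $x_j$. A differential $\omega$ on $X$ with poles only at the punctures has a \emph{character} $\Per(\omega)\in\Hom(\Gamma,\C)$, given by integration.

Fix tuples of positive integers $\kappa=(d_1,\dots,d_k)$ and $\nu=(p_1,\dots,p_n)$ with
\[
\sum_{i=1}^k d_i-\sum_{j=1}^n p_j=2g-2 .
\]
The stratum $\cH(\kappa;\nu)$ consists of the pairs $(X,\omega)$, with $X\in\cT$, such that $\omega$ has a pole of order $p_j$ at $x_j$ and $k$ distinct zeros of orders $d_1,\dots,d_k$. A character $\chi$ is \emph{realized on $X$} if $\chi=\Per(\omega)$ for such a pair. This forces $\chi(\gamma_j)\neq0$ whenever $p_j=1$, and we call a character with that property \emph{admissible}.

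Haupt \cite{Ha} described the characters of holomorphic differentials, and his theorem was extended to strata in \cite{BJJP,LF}. The meromorphic case was settled by Chenakkod, Faraco and Gupta, using work of Gendron and Tahar \cite{GT} for integral characters.

\begin{thmnn}[{\cite[Theorems B, C, D]{CFG}}]
An admissible character $\chi$ is realized on some $X\in\cT$, except in the following two cases:
\begin{itemize}
\item $\chi=0$ and $\max d_i>\sum p_j-n-1$;
\item all poles are simple, $\chi(\Gamma)=c\,\Z$ for some $c\in\C^*$, and $\max d_i$ is at least the sum of the positive numbers among the $\chi(\gamma_j)/c$.
\end{itemize}
\end{thmnn}

Chen and Faraco \cite{ChF} refined this to connected components of strata. In these results the Riemann surface is the output of a cut-and-paste construction. Our subject is the set
\[
\cR(\chi)=\{X\in\cT:\ \chi\text{ is realized on }X\text{ in }\cH(\kappa;\nu)\}.
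\]
It is the image under the forgetful map $\pi$ of the manifold $\cL(\chi)$ of differentials in the stratum, taken up to scale, whose character is a non-zero multiple of $\chi$. When non-empty, this manifold has dimension
\[
\ell=\begin{cases}k-1&\text{if }\chi\ne0,\\ k-2&\text{if }\chi=0.\end{cases}
\]
Thus $\dim\cR(\chi)\le\min\{\ell,M\}$.

\subsection{Realizing a character on a given Riemann surface}
We say that a property holds on a \emph{general} surface if it holds outside a proper closed analytic subset of $\cT$. A character can be realized on a general surface only if $\ell\ge M$. Our first result gives the converse, and shows that the exceptional set shrinks until it disappears as the number of zeros grows.

\begin{thma}\label{thmA}
Let $\chi$ be admissible and suppose that $\ell\ge M$. If $g=0$ and $\chi=0$, suppose that $\ell>M$. Then $\chi$ is realized in $\cH(\kappa;\nu)$ on every $X$ outside a closed analytic subset $E\subset\cT$ of codimension at least $\max\{1,\ell-M\}$. In particular:
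\begin{itemize}
\item[(i)] an admissible $\chi\neq0$ is realized on a general surface if and only if $k\ge3g-2+n$;
\item[(ii)] an admissible $\chi\ne0$ is realized on \emph{every} $X\in\cT$ if $k\ge6g-4+2n$;
\item[(iii)] if all $p_j\ge2$, then $\chi=0$ is realized on \emph{every} $X\in\cT$ if $k\ge6g-3+2n$.
\end{itemize}
\end{thma}

The thresholds do not depend on the orders of the zeros and poles, nor on the arithmetic of $\chi$. The spin parity or the rotation number can be prescribed in addition (Remark \ref{rmk:roots}).

\subsection{Variation of the complex structure in an arbitrary stratum}
The connected components of $\cL(\chi)$ are called \emph{isoperiodic leaves}. The next two results need no lower bound on the number of zeros.

\begin{thma}\label{thmB}
On every isoperiodic leaf of every stratum $\cH(\kappa;\nu)$, the map $\pi$ has generic rank $\min\{\ell,M\}$, unless $g=0$ and $\ell=M$. In that case the generic rank is at least $M-1$.
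\end{thma}

\begin{thma}\label{thmC}
If $\cR(\chi)$ is non-empty, then
\[
\dim\cR(\chi)=\min\{\ell,M\},
\]
with exactly one family of exceptions. For $g=0$, $n$ even, $\chi=0$ and $(\kappa;\nu)=(2^{n-1};2^n)$, we have $\ell=M$ and $\dim\cR(\chi)=M-1$.
\end{thma}

Together with the theorem of \cite{CFG}, this gives the dimension of $\cR(\chi)$ for every stratum and every character.

\subsection{Connection with branched covers}
A differential with trivial character is $df$ for a meromorphic function $f$. So Theorem \ref{thmA}(iii) solves a Hurwitz existence problem with prescribed source. On any compact Riemann surface, one may prescribe the positions and orders of the poles of $f$ and the local degrees of its other ramification points. It suffices that the Riemann--Hurwitz formula holds and that there are at least $6g-3+2n$ of these other points. The trivial character also governs all the others.

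\begin{cora}\label{corD}
Suppose that all $p_j\geq2$. The following are equivalent.
\begin{itemize}
\item[(1)] On every surface in a non-empty Zariski open subset of $\cM_{g,n}$, all characters are realized in $\cH(\kappa;\nu)$.
\item[(2)] The trivial character is realized on a general surface.
\item[(3)] We have $k\ge3g-1+n$. Moreover, if $g=0$ and $k=n-1$, then at least two $d_i$ exceed $1$, and $(\kappa;\nu)$ is not $(2^{n-1};2^n)$ with $n$ even.
\end{itemize}
\end{cora}

\subsection{Additional remarks and further questions}
If the zeros are not prescribed, the question for a fixed surface is linear and is governed by the Riemann--Roch theorem. If the periods are not prescribed, the dimension of the image of a stratum in $\cM_g$ was computed by Gendron \cite{Ge} and Bud \cite{Bud}. Castorena and Gendron \cite{CG} treated differentials without residues.

For the trivial character, the moduli of simply branched covers are classical \cite{AC}, and Lian \cite{Li} counted covers of a general curve with moving ramification points. Two devices in Part \ref{part1} are familiar from that setting: removing the excess components caused by collisions, and ruling out degenerate solutions on a general curve by counting moduli. Counting moduli says nothing about special curves, and the main new ingredient that handles them is Proposition \ref{prop:curve}. Complex twists and the variational formula of Section \ref{sec:iso} are described by McMullen \cite{McM}. Our rescaled limits are a simple instance of the twisted differentials of \cite{BCGGM1}. The skew-symmetric matrix behind the exception in Theorem \ref{thmC} comes from the theory of minimal surfaces with planar ends \cite{KS}.

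We do not determine the optimal threshold for realization on every surface. The bound in Theorem \ref{thmA}(iii) is optimal for $(g,n)=(0,4)$, by Example \ref{ex:equi}. For all $g,n\geq 1$, the bound in (ii) cannot be lowered below $4g-2+n$, by Example \ref{ex:hyp}, so it is within a factor of two of the truth.

\begin{ques}
For $g\geq1$, what is the least number of zeros that guarantees that every non-trivial admissible character is realized on every $X\in\cT$?
\end{ques}

\subsection{Organization of the paper}
Section \ref{sec:iso} describes the quadratic differentials that are conormal to an isoperiodic leaf. Section \ref{sec:res} bounds the set of differentials that share a given conormal direction. Part \ref{part1} proves Theorem \ref{thmA}. Part \ref{part2} proves Theorem \ref{thmB}, first in positive genus and then for spheres, and ends with Theorem \ref{thmC} and Corollary \ref{corD}. The proofs of Theorems \ref{thmA} and \ref{thmB} do not use \cite{CFG}.

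\section{Isoperiodic deformations}\label{sec:iso}

\subsection{Period coordinates}
A limit of differentials in $\cH(\kappa;\nu)$ may be regular at some punctures, so we need a slightly larger class of strata. A \emph{type} prescribes an order $a_j\in\Z$ at each $x_j$, and the orders of the zeros that lie away from the punctures. We call the latter \emph{free zeros}, and we label them. Labelling replaces a stratum by a finite cover and affects none of our statements.

Let $\cH$ be the space of pairs $(X,\omega)$ of a given type, with $X\in\cT$. Let $P$ be the set of poles of $\omega$. Let $Z$ consist of the free zeros and of the punctures that are not poles. It is non-empty because $2g-2+n>0$. We use the standard fact that $\cH$ is a complex manifold on which the class of $\omega$ in $H^1(X\setminus P,Z;\C)$ gives local coordinates \cite{Ve,Bo,BCGGM2}. The character of $\omega$ is the image of this class in $H^1(X\setminus P;\C)\subset\Hom(\Gamma,\C)$. The kernel of this projection is $\C^Z/\C$.

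For any type, define $\cL(\chi)$ as in the Introduction. If non-empty, it is a complex manifold with
\begin{equation}\label{eq:dim}
\dim\cL(\chi)=|Z|-1\ \text{ if }\chi\ne0,\qquad \dim\cL(0)=|Z|-2 .
\end{equation}

\subsection{Complex twists}\label{ssec:twist}
Let $\gamma$ be a smooth simple closed curve avoiding the punctures and the zeros of $\omega$. For small $s\in\C$, cut $X$ along $\gamma$ and reglue by the time-$s$ flow of the vector field $1/\omega$. This flow is a translation in flat coordinates, so we obtain a pair $(X_s,\omega_s)$ of the same type. Every absolute or relative period changes by $s$ times the intersection number with $\gamma$. The construction involves only an annulus around $\gamma$. It depends holomorphically on $s$ and on $\omega$, as long as no zero of $\omega$ enters this annulus.

The cotangent space $T_X^*\cT$ is $H^0(X,2K_X+x_1+\dots+x_n)$. The Kodaira--Spencer class of the twist is given by $1/\omega$ on the annulus. Hence, up to a universal non-zero constant, it pairs with $q\in T^*_X\cT$ as $\int_\gamma q/\omega$; see \cite{McM}.

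\begin{lem}\label{lem:conormal}
Let $(X,[\omega])\in\cL(\chi)$, for any type. Then $q\in T_X^*\cT$ annihilates the image of $d\pi$ at this point if and only if the differential $q/\omega$ has no residues.
\end{lem}

\begin{proof}
Twists along small loops around the points $z\in Z$ preserve the character. In period coordinates they span $\C^Z/\C$, so they span the tangent space to $\cL(\chi)$. The twist around $z$ pairs with $q$ as a non-zero constant times $\Res_z(q/\omega)$. Outside $Z$ the differential $q/\omega$ is holomorphic, since $q$ has at most simple poles at the poles of $\omega$.
\end{proof}

\section{Differentials with a given conormal direction}\label{sec:res}

We begin with an elementary observation, essentially contained in \cite[Section 8.1]{CFG}.

\begin{lem}\label{lem:sphere}
A differential on $\cp$ without residues and with at least two poles has at least two distinct zeros.
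\end{lem}

\begin{proof}
Write it as $dh$, with $c\ge2$ poles of total order $\mu$. Then $\mu\geq4$ and $\deg h=\mu-c$. Each zero of $dh$ has order at most $\mu-c-1$, while the orders of all zeros add up to $\mu-2$.
\end{proof}

\subsection{Collisions}
Fix $X$, a divisor $A$, and positive integers $d_1,\dots,d_k$ with $\sum d_i+\deg A=2g-2$. Set
\[
Y=\Big\{z=(z_1,\dots,z_k)\in X^k:\ \sum d_iz_i+A\sim K_X\Big\}.
\]
The $z_i$ may coincide with one another and with points of $A$. For $z\in Y$, let $\omega_z$ be the differential with divisor $\sum d_iz_i+A$, defined up to scale. Given a non-zero meromorphic quadratic differential $q$, put
\[
C(q)=\{z\in Y:\ q/\omega_z\text{ has no residues}\}.
\]
This set is constructible. It is also closed, because each residue of a limit is the limit of a sum of residues. So it is a projective algebraic set.

Suppose that $z^{(m)}\to z$ in $C(q)$, and let $t$ be a coordinate centred at a point $y\in X$. After passing to a subsequence, the set $I$ of indices with $z_i^{(m)}\neq y=z_i$ is independent of $m$. On a fixed disc around $y$ we then have
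\begin{equation}\label{eq:local}
q/\omega_{z^{(m)}}=u_m(t)\,t^a\prod_{i\in I}\big(t-z_i^{(m)}\big)^{-d_i}\,dt .
\end{equation}
Here $a$ is independent of $m$, and for a suitable scaling $u_m$ converges to a nowhere vanishing holomorphic function.

Now substitute $t=t_m+\varepsilon_m\tau$, where $t_m,\varepsilon_m\to0$. After multiplying by constants and passing to a subsequence, the differentials \eqref{eq:local} converge to a rational differential in $\tau$. We call it a \emph{rescaled limit}. Its divisor in $\C$ is the limit of the rescaled divisors, where points that escape to infinity are discarded. A rescaled limit again has no residues, so Lemma \ref{lem:sphere} applies to it.

\begin{lem}\label{lem:collision}
Suppose that $I\ne\emptyset$, and put $\mu=\sum_{i\in I}d_i$. Then $0\le a\le\mu-2$. In particular $q/\omega_{z^{(m)}}$ is regular at $y$, while $q/\omega_z$ has a pole at $y$.
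\end{lem}

\begin{proof}
Take $t_m=0$ and $\varepsilon_m=\max_{i\in I}|z_i^{(m)}|$. The rescaled limit is
\[
\tau^a\prod_{i\in I}(\tau-\alpha_i)^{-d_i}\,d\tau ,
\]
and it has a pole at some $\alpha_i\ne0$. If $a<0$, it also has a pole at $0$, and its only possible zero is $\infty$. If $a>\mu-2$, it also has a pole at $\infty$, and its only possible zero is $0$. Both contradict Lemma \ref{lem:sphere}.
\end{proof}

\begin{prop}\label{prop:curve}
For every $X$ and every $q\neq0$, we have $\dim C(q)\le1$.
\end{prop}

\begin{proof}
Suppose that $C_1\subset C(q)$ is closed and irreducible of dimension at least two, and fix $y\in X$. Some coordinate $z_i$ is non-constant on $C_1$, hence surjective. So $C_1\cap\{z_i=y\}$ has an irreducible component $C_2$ of positive dimension. Every point of $C_2$ is a limit of points of $C_1$ with $z_i\ne y$. By Lemma \ref{lem:collision}, $q/\omega_z$ has a pole at $y$ for every $z\in C_2$.

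Some coordinate $z_l$ is non-constant on $C_2$, and therefore takes the value $y$. Approach such a point through points of $C_2$ with $z_l\ne y$. By Lemma \ref{lem:collision}, $q/\omega_z$ is regular at $y$ for some of these points. This is a contradiction.
\end{proof}

\subsection{The critical set of the forgetful map}
The following bound does not depend on the number of zeros.

\begin{prop}\label{prop:crit}
For any type and any $\chi$, the set of points at which $\pi:\cL(\chi)\to\cT$ is not a submersion has dimension at most $M$.
\end{prop}

\begin{proof}
Let $W$ be a submanifold contained in this set. After shrinking $W$, we may assume that $d\pi$ has constant rank along it. Choose a holomorphic family of non-zero covectors $q(w)\in T^*_{\pi(w)}\cT$, for $w\in W$, annihilating the image of $d\pi$. Consider
\[
\Phi:W\times\C^*\longrightarrow T^*\cT,\qquad \Phi(w,c)=c\,q(w).
\]
The tautological one-form of $T^*\cT$ pulls back to zero under $\Phi$, and hence so does the symplectic form. Thus $\Phi$ has rank at most $M$.

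On the fibre of $\Phi$ over $(X,q)$, the number $c$ is determined by $w$, and $w$ is determined by its free zeros. By Lemma \ref{lem:conormal} these form a point of $C(q)$. So the fibres have dimension at most one, by Proposition \ref{prop:curve}. Therefore $\dim W+1\le M+1$.
\end{proof}

\part{Realizing a character on a given surface}\label{part1}

In this part we assume the hypotheses of Theorem \ref{thmA} and put $\delta=\ell-M\geq0$. The plan is to let the zeros collide, so that the problem becomes projective and has a space of solutions of dimension at least $\delta$ on every $X$. We then show that the degenerate solutions form a smaller set.

One difficulty has to be removed first. If a zero of order $d_i\ge p_j$ sits at $x_j$, then the residue at $x_j$ vanishes automatically. These spurious solutions can be as numerous as the true ones, so we divide them out of the equations.

\section{A projective model of the problem}

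Fix $X\in\cT$ and define $Y$ as in Section \ref{sec:res}, with $A=-\sum p_jx_j$. Since $k\geq g$, the map $z\mapsto\sum d_iz_i$ is dominant, hence surjective, onto a component of $\operatorname{Pic}(X)$. Thus $Y$ is non-empty and all its components have dimension at least $k-g$.

Let $\cO(-1)$ be the line bundle on $Y$ with fibre $\C\omega_z$. Every period of $\omega_z$ is a section of $\cO(1)$. Let $\sigma$ be the canonical section of the divisor $\sum d_i\{x=z_i\}$ on $X\times X^k$. By the seesaw principle, the line bundle of this divisor restricts on $X\times Y$ to $\cO(K_X-A)\boxtimes\cO(1)$, and $\sigma$ becomes the tautological differential. In particular, for every $x\in X$,
\begin{equation}\label{eq:ample}
\cO(1)\cong\bigotimes_i z_i^*\cO(d_ix),
\end{equation}
so $\cO(1)$ is ample.

\subsection{Dividing the residues}
Let $J=\{j:\chi(\gamma_j)=0\}$. Since $\chi$ is admissible, $p_j\ge2$ for $j\in J$. For such $j$, put $e_{ij}=\max\{0,d_i-p_j+1\}$, and let $\sigma_j$ be the canonical section of $\bigotimes_i z_i^*\cO(e_{ij}x_j)$.

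\begin{lem}\label{lem:divide}
For $j\in J$ we have $\Res_{x_j}\omega_z=\sigma_j\rho_j$, where $\rho_j$ is a section of an ample line bundle on $Y$. If exactly one $z_i$ equals $x_j$, and $d_i\ge p_j$, then $\rho_j(z)\neq0$.
\end{lem}

\begin{proof}
Let $t$ be a coordinate centred at $x_j$. Locally $\sigma$ is a unit times the product of the factors $(t-z_i)^{d_i}$ over those $z_i$ that are near $x_j$. Modulo $t^{p_j}$, such a factor is divisible by $z_i^{e_{ij}}$. Hence the jet of order $p_j-1$ of $\sigma$ at $x_j$ is divisible by $\sigma_j$ on $X^k$.

Over $Y$ the residue is a linear function of this jet. Applying the same linear function to the quotient defines $\rho_j$. By \eqref{eq:ample}, it is a section of
\[
\bigotimes_i z_i^*\cO\big(\min\{d_i,p_j-1\}\,x_j\big),
\]
which is ample because $p_j\ge2$. At a point as in the last assertion, the quotient is a unit times $\binom{d_i}{p_j-1}t^{p_j-1}$ modulo $t^{p_j}$. So $\rho_j$ does not vanish there.
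\end{proof}

\subsection{Existence of possibly degenerate solutions}
Define
\[
\cS_X=\{z\in Y:\ \Per(\omega_z)\in\C\chi,\ \text{ and }\rho_j(z)=0\text{ for all }j\in J\}.
\]

\begin{prop}\label{prop:exist}
For every $X\in\cT$, the set $\cS_X$ is non-empty and has dimension at least $\delta$.
\end{prop}

\begin{proof}
On an irreducible projective variety of dimension $r$, any $c\le r$ sections of ample line bundles have a common zero. Every component of their zero set has dimension at least $r-c$. We work in an irreducible component $Y_0$ of $Y$.

\smallskip
\noindent\textbf{Case 1: $J\ne\{1,\dots,n\}$.} Then $\chi\ne0$, and its kernel in $\Gamma\otimes\C$ has dimension $2g+n-2$. The classes $\gamma_j$ with $j\in J$ are linearly independent elements of this kernel. Complete them to a basis. Then $\cS_X$ is cut out by the $\rho_j$ and the periods along the other basis elements. These are $2g+n-2$ sections of ample line bundles, and $k-g-(2g+n-2)=\delta$.

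\smallskip
\noindent\textbf{Case 2: $J=\{1,\dots,n\}$.} If $g\ge1$, we have $k\ge3g-2+n$. If $g=0$, then $\chi=0$, and our hypothesis gives $k\ge n$. In both cases
\[
k\ge g+n\qquad\text{and}\qquad k>n+2g-2 .
\]
By the first inequality, the common zero set $Y'\subset Y_0$ of $\rho_1,\dots,\rho_n$ is non-empty.

The sections $\sigma_1,\dots,\sigma_n$ have no common zero. Indeed, at such a point each $x_j$ would carry some $z_i$ with $d_i\ge p_j$. The other $k-n$ zeros would then have total order at most $2g-2$, contradicting the second inequality.

The residue theorem reads $\sum_j\sigma_j\rho_j=0$. So near any point one of the equations $\rho_j=0$ follows from the others, and $\dim Y'\ge k-g-n+1$. On $Y'$ the character lies in the $2g$-dimensional space of characters that vanish on all $\gamma_j$. The condition $\Per(\omega_z)\in\C\chi$ therefore amounts to $2g-1$ sections of $\cO(1)$ if $\chi\ne0$, and to $2g$ sections if $\chi=0$. In either case we are left with dimension at least $\delta$.
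\end{proof}

\subsection{The degenerate solutions}
The constructions above are holomorphic in $X$. So the sets $\cS_X$ are the fibres of a proper map of analytic spaces $\cS\to\cT$. Call a point of $\cS$ \emph{degenerate} if two of the points $z_1,\dots,z_k,x_1,\dots,x_n$ coincide, or if $\chi\ne0$ and $\Per(\omega_z)=0$. The degenerate points form a closed analytic subset $\partial\cS$. Any other point of $\cS_X$ realizes $\chi$ on $X$ in $\cH(\kappa;\nu)$, after scaling.

Divide $\partial\cS$ into finitely many pieces according to the pattern of coincidences and the vanishing of $\Per(\omega_z)$. On each piece the type of $\omega_z$ is constant. The piece therefore maps injectively, over $\cT$, to the manifold $\cL'=\cL(\chi')$ of that type, where $\chi'$ is $\chi$ or $0$.

\begin{prop}\label{prop:boundary}
For every non-empty piece, $\dim\cL'\le\ell-1$.
\end{prop}

\begin{proof}
Each free zero of $\omega_z$, and each puncture that is not a pole of $\omega_z$, carries at least one $z_i$. Thus $|Z|\le k$. If $\chi'=0\ne\chi$, then \eqref{eq:dim} gives $\dim\cL'\le k-2=\ell-1$.

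Otherwise $\chi'=\chi$, and it suffices to rule out $|Z|=k$. If $|Z|=k$, the $z_i$ are distinct, and none of them lies at a pole of $\omega_z$. Since the point is degenerate, some $z_i$ equals a puncture $x_j$, and then $d_i\ge p_j$. The residue at $x_j$ vanishes, so $j\in J$. But $\rho_j(z)\ne0$ by Lemma \ref{lem:divide}, contrary to the definition of $\cS$.
\end{proof}

\section{The exceptional set}

\subsection{Proof of Theorem \ref{thmA}}
Let $\cW\subset\partial\cS$ be the set of points at which the fibre of $\partial\cS\to\cT$ has local dimension at least $\delta$. Let $E$ be its image in $\cT$. Both are closed analytic sets, by the semicontinuity of fibre dimension and Remmert's proper mapping theorem \cite{Fi}. If $X\notin E$, then Proposition \ref{prop:exist} shows that $\cS_X$ is not contained in $\partial\cS$. So $\chi$ is realized on $X$.

Let $E_0$ be an irreducible component of $E$, of dimension $b$, and let $\cW_0$ be a component of $\cW$ that maps onto it. The fibres of $\cW\to E$ have dimension at least $\delta$ at every point. Hence $\dim\cW_0\ge b+\delta$. A non-empty open subset of $\cW_0$ lies in a single piece of $\partial\cS$. After shrinking, it is identified with a submanifold $W$ of the corresponding $\cL'$. By Proposition \ref{prop:boundary},
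\[
b+\delta\le\dim\cL'\le M+\delta-1,
\]
so $b\le M-1$.

At every point of $W$, the differential of $\pi:\cL'\to\cT$ has a kernel of dimension at least $\delta$. Its rank is thus at most $M-1$. Proposition \ref{prop:crit} now gives $b+\delta\le\dim W\le M$.

This proves that $E$ has codimension at least $\max\{1,\delta\}$. Statement (i) follows because $\dim\cR(\chi)\le\ell$. Under the hypotheses of (ii) or (iii) we have $\delta>M$, so $E$ is empty. \qed

\begin{rmk}\label{rmk:roots}
Suppose that $r$ divides every $d_i$, and let $L$ be any line bundle on $X$ with $L^r\cong\cO(K_X+\sum p_jx_j)$. In Proposition \ref{prop:exist} we may take $Y_0$ inside $\{\sum(d_i/r)z_i\sim L\}$, which is non-empty of dimension at least $k-g$. So for $X\notin E$, the character $\chi$ has a realization whose zeros satisfy $\sum(d_i/r)z_i\sim L$. In particular one can prescribe the spin parity when all orders are even, and the rotation number in genus one.
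\end{rmk}

\subsection{Surfaces on which realization fails}

\begin{ex}\label{ex:hyp}
Let $g\ge1$, $\nu=(2g,1,\dots,1)$ and $\kappa=(1,\dots,1)$, so that $k=4g-3+n$. Let $x_1$ be a Weierstrass point of a hyperelliptic surface $X$, or any point if $g=1$. Choose a differential $\omega'\neq0$ with a pole of order less than $2g$ at $x_1$ and with simple poles at the other punctures. Its character $\chi$ is non-trivial and admissible.

Suppose that $\omega$ realized $\chi$ on $X$ in $\cH(\kappa;\nu)$. Then $\omega-\omega'=df$, where the only pole of $f$ is $x_1$ and has order $2g-1$. This is impossible, since $2g-1$ is a gap at $x_1$.

These pointed surfaces form a locus of codimension $g-1$ in $\cT$. On each of them, by Riemann--Roch, the characters of the differentials with poles bounded by $(2g-1)x_1+x_2+\dots+x_n$ form a hyperplane. So realization of $\chi$ fails on a set of codimension at most $g=\ell-M+1$. In these strata the codimension in Theorem \ref{thmA} is therefore within one of the best possible.
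\end{ex}

\begin{ex}\label{ex:equi}
Let $g=0$, $\nu=(2,2,2,2)$, $\kappa=(2,2,1,1)$ and $\chi=0$. A realization is $df$ with $\deg f=4$. Put the double zeros of $df$ at $0$ and $\infty$. Then $f$ is a M\"obius transform of $z^3(a_0z+a_1)/(a_3z+a_4)$, and the coefficients can be scaled so that the poles of $f$ are the roots of
\[
a_0z^4+a_1z^3+a_3z+a_4 .
\]
The other two critical points are the roots of $3a_0a_3z^2+(4a_0a_4+2a_1a_3)z+3a_1a_4$. The discriminant of this polynomial is
\[
4\,(4a_0a_4-a_1a_3)(a_0a_4-a_1a_3).
\]
Up to a constant, $4a_0a_4-a_1a_3$ is the quadratic invariant of the quartic, which vanishes when its roots are equianharmonic. So $\chi$ is not realized when the four punctures are equianharmonic. Here $k=4$, while Theorem \ref{thmA}(iii) applies for $k\ge5$.
\end{ex}

\part{Variation of the complex structure along a leaf}\label{part2}

We now allow any number of zeros. We first show that a leaf violating Theorem \ref{thmB} is swept out by algebraic curves on which $X$ is constant. In positive genus we exclude these curves by twisting along a handle. In genus zero we exclude them by counting collisions.

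\section{Positive genus surfaces}

\subsection{Curves contracted by the forgetful map}
The following lemma holds in every genus. For $X\in\cT$, the set $Y\subset X^k$ is as in Part \ref{part1}.

\begin{lem}\label{lem:vertical}
Suppose that $\pi$ has generic rank $r<\min\{\ell,M\}$ on a leaf $\cL_0\subset\cL(\chi)$. Then $r=\ell-1$. Moreover, there is an open set $U\subset\cL_0$ that submerses onto a submanifold $B\subset\cT$, such that the fibre of $U$ over each $X\in B$ lies in an irreducible projective curve $C\subset Y$ with these properties:
\begin{itemize}
\item[(a)] $C\subset C(q)$ for every non-zero $q$ conormal to $B$ at $X$;
\item[(b)] all but finitely many points of $C$ belong to $\cL_0$.
\end{itemize}
\end{lem}

\begin{proof}
The constant rank theorem gives $U$ and $B$, with $\dim B=r<M$ and with connected fibres of dimension $\ell-r\ge1$. By Lemma \ref{lem:conormal}, the fibre over $X$ lies in $C(q)$ for every non-zero $q$ conormal to $B$ at $X$. By Proposition \ref{prop:curve}, $\ell-r=1$ and the Zariski closure $C$ of the fibre is an irreducible curve satisfying (a).

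The condition $\Per(\omega_z)\in\C\chi$ holds on all of $C$ by analytic continuation. Only finitely many points of $C$ have a coincidence among the $z_i$ and $x_j$, or have $\Per(\omega_z)=0$ when $\chi\neq0$. The remaining points form a connected subset of $\cL(\chi)$, which proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thmB} for $g\ge1$}
Suppose that $\cL_0$, $U$ and $B$ are as in Lemma \ref{lem:vertical}. Choose a non-separating simple closed curve $\gamma$ such that the character $\theta$ given by intersection with $\gamma$ is not in $\C\chi$. This is possible because such characters span a space of dimension $2g\ge2$.

Let $\cN$ be the set of differentials in the stratum, up to scale, whose character is $\lambda\chi+s\theta$ with $\lambda\in\C^*$ and $s\in\C$. By period coordinates, $\cN$ is a manifold of dimension $\ell+1$. The coefficient $s$ is linear in $\omega$, so it is a section of $\cO(1)$. It cuts out $\cL(\chi)$ transversally. Fix a point $w\in U$.

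\smallskip
\noindent\textit{Claim. The map $\pi$ sends a neighbourhood of $w$ in $\cN$ into $B$.}

\smallskip
Let $F$ be a holomorphic function near $\pi(w)$ that vanishes on $B$. Suppose that $F\circ\pi$ is not identically zero near $w$ in $\cN$, and let $m\ge1$ be its order of vanishing along $U$ there. Then $G=(F\circ\pi)/s^m$ is a holomorphic section of $\cO(-m)$ that is non-zero at some point of $U$ near $w$. Let $X$ and $C$ be the surface and the curve attached to that point by Lemma \ref{lem:vertical}.

Vanishing to order $m$ along $\cL_0$ propagates by analytic continuation along the connected set $C\cap\cL_0$, which lies over the single point $X$. So $G$ is holomorphic on $C\cap\cL_0$. We show that it extends to the normalization $\widetilde C$ of $C$.

Let $\zeta$ be a coordinate centred at any point of $\widetilde C$, and choose a holomorphic family of representatives $\omega_\zeta$ with $\omega_0\ne0$. Perturb $\gamma$ so that it avoids the zeros of $\omega_0$. Twisting $(X,\omega_\zeta)$ along $\gamma$ by $s$ gives surfaces $X_{\zeta,s}$ that depend holomorphically on $(\zeta,s)$ near $(0,0)$, including at $\zeta=0$. For $\zeta\neq0$ the twisted differential lies in $\cN$, and the coefficient of $\theta$ in its character is $s$. Therefore
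\[
F(X_{\zeta,s})=G(\omega_\zeta)\,s^m+O(s^{m+1}).
\]
The left side is holomorphic in $(\zeta,s)$, so $G(\omega_\zeta)$ extends holomorphically to $\zeta=0$.

Thus $G$ is a non-zero holomorphic section of $\cO(-m)$ on the compact curve $\widetilde C$. This contradicts the ampleness of $\cO(1)$, and proves the claim.

\smallskip
Near $w$, the map $\pi:\cN\to B$ is now a submersion, so its fibre through $w$ has dimension $(\ell+1)-(\ell-1)=2$. Let $q\neq0$ be conormal to $B$ at $\pi(w)$. The isoperiodic leaf through any point of this fibre lies in $\cN$, and so is locally mapped into $B$. By Lemma \ref{lem:conormal}, the whole fibre lies in $C(q)$. This contradicts Proposition \ref{prop:curve}. \qed

\section{Punctured spheres}

\subsection{Proof of Theorem \ref{thmB} for $g=0$}
When $\ell=M$, the assertion follows from Lemma \ref{lem:vertical}. Suppose that $\ell\ne M$ and that the generic rank on some leaf is less than $\min\{\ell,M\}$. Take $B$, $X$ and $C$ as in that lemma. Then $\ell-1<M$, so $\ell\le M-1$. The conormal space $Q$ of $B$ at $X$ therefore has dimension
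\[
e=M-\ell+1\ge2 .
\]
It is a linear series of degree $n-4$ on $X=\cp$. For $y\in X$, let $b_1(y)<\dots<b_e(y)$ be its vanishing sequence, and put $c(y)=\min_l\,(b_{l+1}(y)-b_l(y))$.

Call a zero $z_i$ \emph{moving} if it is non-constant on $C$, and \emph{fixed} otherwise. Let $k'\ge1$ be the number of moving zeros. Each moving zero passes through every point of $X$.

\smallskip
\noindent\textbf{Step 1: $b_1(y)\ge1$ at each fixed zero $y$.}
Let $q\in Q$. A moving zero passes through $y$. So by Lemma \ref{lem:collision}, $q/\omega_z$ is regular at $y$ for general $z\in C$. Hence $q$ vanishes at $y$.

\smallskip
\noindent\textbf{Step 2: the shape of a collision.}
Let $\zeta$ be a coordinate centred at a point of $\widetilde C$ at which exactly $c\geq1$ moving zeros equal $y$. We claim that in a coordinate centred at $y$ they have expansions
\[
z_i=\alpha_i\zeta^v+\cdots,
\]
with the same $v$ and with distinct non-zero $\alpha_i$, and that $c\le c(y)$.

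Fix a non-zero $q\in Q$ and use the notation of \eqref{eq:local}. Suppose that $z_i-z_l=o(z_i)$ for two of these zeros. Rescale around $z_i$ at the scale $|z_i-z_l|$. The point $y$ escapes, so the limit has at least two poles and no zero in $\C$. This contradicts Lemma \ref{lem:sphere}.

Suppose next that they do not all tend to $y$ at the same rate, and let $\mu'$ be the total order of the fastest ones. Rescaling at their scale gives $a\le\mu'-2$, as in Lemma \ref{lem:collision}. The rescaled limit at the largest scale then has a pole at $0$, another pole in $\C$, and no zero in $\C$. This is again impossible, so the expansions are as claimed.

Put $R(\tau)=\prod(\tau-\alpha_i)^{d_i}$ and $\mu=\deg R$. Choose two elements of $Q$ for which the exponents $a<a'$ in \eqref{eq:local} differ by $c(y)$. Their rescaled limits $\tau^ad\tau/R$ and $\tau^{a'}d\tau/R$ are exact, and they are regular at $0$ and $\infty$ by Lemma \ref{lem:collision}. Take the primitives that vanish at $0$. Some non-zero linear combination $h$ of them also vanishes at $\infty$.

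The function $h$ vanishes to order at least $a+1$ at $0$, and to order at least $\mu-a'-1$ at $\infty$. It has at most $\mu-c$ poles, counted with multiplicity. Hence $c\le a'-a=c(y)$.

\smallskip
\noindent\textbf{Step 3: counting collisions.}
Let $z_1$ be a moving zero whose degree $\Delta$, as a map $\widetilde C\to\cp$, is least. For any other moving zero $z_l$, the curve $(z_1,z_l)$ meets the diagonal of $\cp\times\cp$ in $\deg z_1+\deg z_l\ge2\Delta$ points, counted with multiplicity. By Step 2, a point where $z_1=y$ with multiplicity $v$ contributes at most $(c(y)-1)v$ to the sum of these intersection numbers over $l$. Summing over all points gives
\begin{equation}\label{eq:collisions}
\sum_{y\in X}\big(c(y)-1\big)\ge2(k'-1).
\end{equation}

\smallskip
\noindent\textbf{Step 4: the Pl\"ucker formula.}
The total ramification weight of $Q$ is $e(n-3-e)=e(\ell-1)$. The weight at $y$ is
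\[
\sum_{l=1}^e\big(b_l(y)-l+1\big)\ \ge\ e\,b_1(y)+\binom e2\big(c(y)-1\big).
\]
By Step 1 and \eqref{eq:collisions},
\[
(k-k')+(e-1)(k'-1)\le\ell-1\le k-2 .
\]
Since $e\ge2$, the left side is at least $k-1$. This contradiction completes the proof. \qed

\subsection{Trivial holonomy with $n-1$ zeros}
The only case not decided by Theorems \ref{thmA} and \ref{thmB} is $g=0$, $\chi=0$, $\ell=M$. Here $k=n-1$ and all $p_j\ge2$. Since $\sum d_i=\sum p_j-2$, the inequality $d_i\le\sum p_j-n-1$ holds exactly when some zero other than $z_i$ is multiple. So by the theorem of \cite{CFG}, $\cR(0)$ is non-empty if and only if at least two $d_i$ exceed $1$.

\begin{prop}\label{prop:trivial}
Let $g=0$, $k=n-1$ and $p_j\ge2$ for all $j$, and suppose that at least two $d_i$ exceed $1$. Then $\dim\cR(0)=M$, unless $(\kappa;\nu)=(2^{n-1};2^n)$ with $n$ even. In that case $\dim\cR(0)<M$.
\end{prop}

\begin{proof}
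\textbf{Case 1: $(\kappa;\nu)=(2^{n-1};2^n)$.} Place the punctures in $\C$. The differentials with double poles at the $x_j$ and with zeros of even order are
\[
\omega=\Big(\sum_j\frac{a_j}{z-x_j}\Big)^2dz,\qquad a_j\ne0 .
\]
The residue at $x_j$ is $2a_j\sum_{l\ne j}a_l/(x_j-x_l)$. So $\omega$ is exact if and only if $(a_j)$ is in the kernel of the skew-symmetric matrix with off-diagonal entries $1/(x_j-x_l)$.

For even size, the Pfaffian of such a matrix is not identically zero, as one sees by bringing the points together in pairs. So for even $n$ there is no solution on a general surface.

For odd $n$, the kernel on a general surface is spanned by the vector of signed principal Pfaffians of size $n-1$, all of which are non-zero. This gives an exact differential with at most $n-1$ zeros, each of even order. Exact differentials with fewer zeros depend on at most $n-4$ parameters up to scale, by \eqref{eq:dim}. So on a general surface there are exactly $n-1$ double zeros.

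\smallskip
\noindent\textbf{Case 2: all other $(\kappa;\nu)$.} We use induction on $n$. For $n=3$ we have $M=0$, and $\cR(0)$ is non-empty. Let $n\ge4$. Order the data so that $p_1\ge p_2\ge\cdots$ and $d_k=\min d_i$.

We first check that $d_k\le p_1+p_2-3$. Otherwise
\[
(n-1)(p_1+p_2-2)\le\sum d_i=\sum p_j-2\le p_1+(n-1)p_2-2 .
\]
This forces $p_1=2$ and equality throughout, which is Case 1.

Put $r=p_1+p_2-d_k-1\ge2$, and consider
\[
\kappa'=(d_1,\dots,d_{k-1}),\qquad \nu'=(r+1,p_3,\dots,p_n).
\]
These data satisfy the hypotheses with $n-1$ poles, and they are not in Case 1. By induction there is a holomorphic family of rational functions $f'$, with $df'\in\cH(\kappa';\nu')$, over an open set $V\subset\cM_{0,n-1}$. By \cite[Theorem B]{CFG}, there is also a rational function $f''$ such that $df''$ has poles of orders $p_1,p_2$ and zeros of orders $d_k,r-1$. Indeed, both zero orders are at most $p_1+p_2-3$.

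Choose local coordinates in which $f'=u^{-r}$ at the pole of $df'$ of order $r+1$. After subtracting a constant, write $f''=v^r$ at the zero of $df''$ of order $r-1$. Plumb the two spheres at these points by $uv=\varepsilon$. For $\varepsilon\ne0$, the functions $\varepsilon^rf'$ and $f''$ agree on the neck. They define a rational function whose differential lies in $\cH(\kappa;\nu)$.

The plumbed pointed spheres give a holomorphic map $V\times\{|\varepsilon|<\varepsilon_0\}\to\overline{\cM}_{0,n}$ between manifolds of dimension $n-3$. It is injective on $\{\varepsilon=0\}$, and it sends no other point to the boundary. It is therefore open near $\{\varepsilon=0\}$, and $\cR(0)$ has non-empty interior.
\end{proof}

\section{The realization locus}

\begin{proof}[Proof of Theorem \ref{thmC}]
The dimension of $\cR(\chi)$ is the largest generic rank of $\pi$ on a leaf of $\cL(\chi)$. So Theorem \ref{thmB} gives the result unless $g=0$ and $\ell=M$. In that case, apply Theorem \ref{thmA} if $\chi\ne0$, and Proposition \ref{prop:trivial} if $\chi=0$. For the exceptional family, $\cR(0)$ is non-empty and has dimension less than $M$. Its dimension is at least $M-1$ by Theorem \ref{thmB}.
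\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Exact differentials in $\cH(\kappa;\nu)$, without the marking, form an algebraic Hurwitz space, and its map to $\cM_{g,n}$ is algebraic. So (2) is equivalent to $\dim\cR(0)=M$. This is equivalent to (3), by Theorem \ref{thmA}, Proposition \ref{prop:trivial} and the remarks preceding it. Clearly (1) implies (2).

Assume (2). By generic smoothness, every $X$ in a non-empty Zariski open set carries an exact $\omega$ at which $\pi:\cL(0)\to\cT$ is a submersion. Since $\Per$ is a submersion on the stratum, the map
\[
(\pi,\Per):\cH(\kappa;\nu)\longrightarrow\cT\times\Hom(\Gamma,\C)
\]
is a submersion at $(X,\omega)$. Hence all characters near $0$ are realized on $X$. Multiplying the differentials by constants realizes every character on $X$.
\end{proof}

\end{document}
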